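\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}
\def\CC{\mathbb{C}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\CP{\mathbb{C}P}
\def\RP{\mathbb{R}P}
\def\G{\mathcal{G}}
\def\M{\mathcal{M}}
\def\eps{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ind}{ind}

\begin{document}
\title[The least volume of the Clifford torus]{The least volume of the Clifford torus under contact isotopies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Lambda\subset S^{2n+1}$ be the Legendrian $\ZZ_{n+1}$-cover of the Clifford torus in $\CP^n$. We prove that the infimum of its volume under lifts of contact isotopies of $\RP^{2n+1}$ is exactly $2^{\lceil n/2\rceil-1}\vol(S^n)$, and that it is not attained for $n\geqslant2$. This solves the contact version of Oh's volume minimization problem for the Clifford torus in every dimension. Oh's original conjecture, on Hamiltonian isotopies, is not decided here.
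\end{abstract}

\maketitle

\section{Introduction}
Let $S^{2n+1}\subset\CC^N$ be the unit sphere, where $N=n+1\geqslant2$. Give $\CP^n$ the metric for which the Hopf map $\pr:S^{2n+1}\to\CP^n$ is a Riemannian submersion. Consider two minimal Legendrian submanifolds of $S^{2n+1}$:
\begin{enumerate}
\item the real sphere $S^n=S^{2n+1}\cap\RR^N$, which is a double cover of $\RP^n$; and
\item the torus $\Lambda=\{|z_1|=\cdots=|z_N|,\ z_1\cdots z_N>0\}$, which is a $\ZZ_N$-cover of the Clifford torus $T\subset\CP^n$.
\end{enumerate}

We ask how far their volumes can be reduced by contact isotopies. Some symmetry has to be imposed, since M\"obius transformations shrink both to a point. Let $\G$ be the group of time-one maps of contact isotopies of $S^{2n+1}$ which commute with $-1$. It contains $U(N)$ and the lifts of all Hamiltonian diffeomorphisms of $\CP^n$.

For (1) the answer is classical. Kleiner and Oh \cite{Oh} combined an intersection estimate with integral geometry to show that $\RP^n$ minimizes volume under Hamiltonian isotopies. Givental \cite{Gi} proved the estimate for the whole group $\G$, and so $\vol\phi(S^n)\geqslant\vol(S^n)$ for all $\phi\in\G$.

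We turn to (2). Oh \cite{Oh} conjectured that $T$ also minimizes volume under Hamiltonian isotopies. A proof for $n=2$ has recently been proposed in \cite{CP2}. For $n\geqslant3$ the conjecture is open, while its analogue fails for most other torus orbits, by Viterbo \cite{Vi} and Iriyeh and Ono \cite{IO}. Lower bounds for the volume were obtained from Floer theory by Goldstein \cite{Go}, Alston \cite{Al}, and Alston and Amorim \cite{AA}. None of them is known to be sharp for $n\geqslant 2$. Our main result gives the exact answer for the group $\G$. Throughout, put $r:=\lceil n/2\rceil$.

\begin{Th}\label{main} For every $n\geqslant1$,
\[\inf_{\phi\in\G}\vol\phi(\Lambda)=2^{r-1}\vol(S^n).\]
If $n\geqslant2$, the infimum is not attained.
\end{Th}

By Stirling's formula, the ratio of this infimum to $\vol(\Lambda)=(2\pi)^nN^{-(n-1)/2}$ is of order $n^{-1/2}(e/\pi)^{n/2}$. The two inequalities in Theorem \ref{main} come from the following statements.

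\begin{Prop}\label{count} Let $\phi\in\G$. If $\pr\circ\phi:\Lambda\to\CP^n$ is transverse to $\RP^n$, then the preimage of $\RP^n$ has at least $2^rN$ points.
\end{Prop}

\begin{Prop}\label{upper} For every $\eta>0$ there is $\phi\in\G$ with $\vol\phi(\Lambda)<2^{r-1}\vol(S^n)+\eta$.
\end{Prop}

Putting them together, we also get

\begin{Cor}\label{sharp} The bound $2^rN$ in Proposition \ref{count} is attained for every $n$.
\end{Cor}

\begin{Rem} When $\phi$ is the lift of a Hamiltonian diffeomorphism $\varphi$, Proposition \ref{count} says that $\#(\varphi(T)\cap\RP^n)\geqslant2^r$. This case is due to Alston and Amorim \cite{Al,AA}; see also Abreu and Macarini \cite{AM}. For general $\phi\in\G$, the closest earlier results we know are Givental's estimate and the theorem of Borman and Zapolsky \cite{BZ} that $\phi(S^n)$ meets $\pr^{-1}(T)$.
\end{Rem}

\begin{Rem} The maps in Proposition \ref{upper} are not required to commute with $\ZZ_N$, so they give no counterexample to Oh's conjecture. They do restrict its possible proofs. An argument which, like the one for $\RP^n$, applies to all of $\G$ cannot give more than the known bound $\vol\varphi(T)\geqslant 2^rN^{-1}\vol(\RP^n)$. Goldstein's bound $2^{n/2}N^{-1/2}\vol(\RP^n)$ exceeds this by a factor of at most $\sqrt N$.
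\end{Rem}

The plan of the paper is the following. Section \ref{s2} proves Proposition \ref{count} and Section \ref{s3} proves Proposition \ref{upper}. Theorem \ref{main} and Corollary \ref{sharp} are deduced in Section \ref{s4}. Appendix \ref{app} contains the facts we need about generating functions.

\section{Intersections with $\RP^n$}\label{s2}
Write $z=q+ip$ and $\omega=\sum dq_j\wedge dp_j$. Define $\lambda$ by $\lambda_z(v)=\frac12\omega(z,v)$. Its kernel on $S^{2n+1}$ is the contact structure. Homology has coefficients in $\ZZ_2$.

The idea is to exhibit $\Lambda$ as the envelope of a family of real spheres parametrized by a torus $B$. Each sphere has a generating function. When the point of $B$ is treated as an extra variable, Givental's count is multiplied by $\dim H_*(B)$.

\begin{Rem} Homogeneous generating functions are due to Givental \cite{Gi}; see also Th\'eret \cite{The}. Auxiliary variables coming from a torus action appear in \cite{Gi2}. In the Fukaya category, relations between $T$ and $\RP^n$ in characteristic two were studied by Evans and Lekili \cite{EL}. We use no Floer theory.
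\end{Rem}

\subsection{Envelopes} Let $B$ be a closed manifold and $A:B\to U(N)$, $b\mapsto A_b$, a smooth null-homotopic map. For $x\in\RR^N$ define $\mu(b,x)\in T_b^*B$ by
\[\mu(b,x)(\xi):=\tfrac12\,\omega\big(A_bx,(\partial_\xi A)x\big).\]

\begin{Def} Put $E:=\{(b,x)\in B\times S^n\mid\mu(b,x)=0\}$ and $\iota(b,x):=A_bx$. We call $\iota:E\to S^{2n+1}$ an \textit{envelope over $B$} if $E$ is cut out transversally and $\iota$ is an immersion.
\end{Def}

An envelope is Legendrian, because $\dim E=n$ and the pullback of $\lambda$ to $B\times S^n$ is $\mu$.

\begin{Th}\label{env} Let $\iota$ be an envelope over $B$, put $\beta:=\dim H_*(B)$, and let $\phi\in\G$. If $\jmath:=\pr\circ\phi\circ\iota$ is transverse to $\RP^n$, then $\#\jmath^{-1}(\RP^n)\geqslant2N\beta$.
\end{Th}

\begin{proof} Put $\nu:=\#\jmath^{-1}(\RP^n)$. Replacing $\phi$ by $e^{is}\phi$ does not change $\jmath$, so we may assume that $\phi(\iota(E))$ misses $\RR^N$. Write $\phi^*\lambda=e^{a}\lambda$ on the sphere and set $\Phi(\rho z):=\rho e^{-a(z)/2}\phi(z)$ for $\rho>0$ and $|z|=1$. Then $\Phi$ is homogeneous in the sense of Appendix \ref{app}.

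The family $\Phi A_b$, $b\in B$, is homotopic through homogeneous maps to the constant family $\mathrm{id}$. By subdividing a homotopy we write $\Phi A_b=\sigma_m\circ\cdots\circ\sigma_1$, where the $\sigma_j$ are small and depend smoothly on $b$. Fix a positive integer $l$, and note that $m$ does not depend on it. For $t\in[0,\pi l]$ put
\[\Psi_{b,t}:=e^{-it}\Phi A_b=\big(e^{-it/4l}\big)^{4l}\circ\sigma_m\circ\cdots\circ\sigma_1 .\]
Let $F_t(b,w)$, $w\in\RR^D$, be the action function \eqref{action} of this factorization. It is even and homogeneous of degree two in $w$. Its restriction to $|w|=1$ is therefore a function on $\M:=B\times\RP^{D-1}$, which we still call $F_t$. Define
\[K:=\{(y,t)\in\M\times[0,\pi l]\mid F_t(y)=0,\ dF_t(y)=0\}.\]

\medskip\noindent\underline{\textit{Step 1: the set $K$.}}
By Euler's identity, $K$ is the set where all derivatives of $F_t$ in $(b,w)\in B\times\RR^D$ vanish. Let $\Sigma\cong B\times(\RR^N\setminus0)$ be the submanifold given by Lemma \ref{gf}. At its point $(b,x)$, that lemma gives
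\begin{equation}\label{der}
\partial_{q_{m+4l}}F=\operatorname{Im}\Psi_{b,t}(x),\qquad \partial_bF=\mu(b,x),\qquad \partial_tF=-\tfrac12|\Psi_{b,t}(x)|^2<0 .
\end{equation}
Hence $K$ is identified with the set of triples $(b,\pm x,t)$ such that $(b,x)\in E$ and $\phi(A_bx)\in e^{it}\RR^N$. Each antipodal pair in $\jmath^{-1}(\RP^n)$ determines $t$ modulo $\pi$, and $t\notin\pi\ZZ$. Thus $\#K=l\nu/2$.

We claim that the points of $K$ are nondegenerate critical points of $F_t$ on $\M$. Let $v$ lie in the kernel of the Hessian of $F_t$ on $B\times\RR^D$ at such a point. Then $v$ is annihilated by the differential of each partial derivative of $F_t$. The equations defining $\Sigma$ are transverse, so $v$ is tangent to $\Sigma$. By the second formula in \eqref{der}, it is tangent to the cone over $E$. By the first, its projection to $E$ is sent by $d\jmath$ into $T\RP^n$. That projection is zero by transversality, so $v$ is radial. This proves the claim.

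\medskip\noindent\underline{\textit{Step 2: a quadratic form.}}
Let $V\subset\RR^D$ be the subspace where $q_j=p_j=0$ for all $j\leqslant m$. Its codimension is $2mN$. The restriction of $F_t$ to $B\times V$ is independent of $b$. It is the action function $Q_t$ of the factorization $e^{-it}=(e^{-it/4l})^{4l}$, which is a quadratic form. By Lemma \ref{gf}, its kernel is isomorphic to $\RR^N\cap e^{it}\RR^N$, and $\partial_tQ_t$ is negative definite on this kernel. So the negative index increases by $N$ just after each $t\in\pi\ZZ$ and is otherwise constant. Put $d:=\ind Q_0$. We obtain subspaces $V_-,V_+\subset V$ with
\[\dim V_-=d+lN,\qquad \dim V_+=D-d-(2m+1)N,\]
such that
\begin{equation}\label{signs}
F_{\pi l}<0\ \text{ on }B\times\mathbb P(V_-),\qquad F_0>0\ \text{ on }B\times\mathbb P(V_+).
\end{equation}

\medskip\noindent\underline{\textit{Step 3: Morse theory.}}
The function $F$ is $C^1$ on $\M\times[0,\pi l]$ and smooth near $K$. Replace it by a smooth function which is $C^1$-close to it and equal to it near $K$. By compactness, this preserves both $K$ and \eqref{signs}.

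Let $R(t)$ be the rank of $H_*(\{F_t\leqslant0\})\to H_*(\M)$. As $t$ increases, the set $\{F_t\leqslant0\}$ moves by an isotopy except at the points of $K$. At each of these a single handle is attached, by Step 1. Therefore $R(\pi l)-R(0)\leqslant\#K$.

The homology of a projective subspace injects into that of $\RP^{D-1}$, so \eqref{signs} gives $R(\pi l)\geqslant\beta(d+lN)$. The complement of $\mathbb P(V_+)$ deformation retracts onto $\mathbb P(V_+^\perp)$, so \eqref{signs} also gives $R(0)\leqslant\beta(d+(2m+1)N)$. Hence
\[l\nu/2\geqslant\beta N(l-2m-1).\]
Divide by $l$ and let $l\to\infty$.
\end{proof}

\subsection{Proof of Proposition \ref{count}}\label{cliff}
Write $N=2r+\delta$ with $\delta\in\{0,1\}$, and put $k:=r+\delta$. Let $P\subset\CC^N$ be the Lagrangian subspace given by
\[z_{2j}=\bar z_{2j-1}\quad(1\leqslant j\leqslant r),\qquad\text{and }z_N\in\RR\text{ if }\delta=1 .\]
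Choose $u\in U(N)$ with $u(\RR^N)=P$. Define
\[B:=\{\theta\in(\RR/2\pi\ZZ)^k\mid\theta_1+\cdots+\theta_k=0\}.\]
Let $A_\theta$ be $u$ followed by the map which multiplies $z_{2j-1}$ by $e^{i\theta_j}$ for $1\leqslant j\leqslant k$. In the coordinates $\theta_1,\ldots,\theta_{k-1}$, the family $A_\theta u^{-1}$ is a product of $k-1$ loops in the simply connected group $SU(N)$. So $A$ is null-homotopic.

For $z=u(x)$ and $\xi\in\RR^k$ with $\sum\xi_j=0$, we have $\mu(\theta,x)(\xi)=\frac12\sum_j\xi_j|z_{2j-1}|^2$. This vanishes for all $\xi$ exactly when $|z_1|=\cdots=|z_N|$. At such nonzero points the $k$ functions $|z_{2j-1}|^2$ on $P$ have independent differentials. By homogeneity, $E$ is cut out transversally. The map $\iota$ is an embedding, since $\theta_j$ is recovered as $\arg(z_{2j-1}z_{2j})$ for $j\leqslant r$. Its image is $\Lambda$ if $\delta=0$, and the disjoint union $\Lambda\sqcup(-\Lambda)$ if $\delta=1$.

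Here $\beta=2^{k-1}$, so Theorem \ref{env} gives $2^kN$ points. If $\delta=1$, exactly half of the points lie on $\Lambda$, because $\phi$ is odd. In both cases $\Lambda$ carries at least $2^rN$ of them.\qed

\section{Deformations of $\Lambda$}\label{s3}
We keep the notation of Section \ref{cliff}. We will deform the envelope until its volume is nearly that of $2^{k-1}$ real spheres.

\subsection{The tori $\Lambda_y$}
Let $Z\subset(\CC^\times)^N$ be the set where $|z_{2j-1}|=|z_{2j}|$ for all $j\leqslant r$. On $Z$ define
\[x_j:=|z_{2j-1}|^2,\qquad\psi_j:=\arg(z_{2j-1}z_{2j}),\qquad m_j:=2\qquad(j\leqslant r).\]
If $\delta=1$, put also $x_k:=|z_N|^2$, $\psi_k:=\arg z_N$ and $m_k:=1$. The map $(x,\psi):Z\to\RR_{>0}^k\times(\RR/2\pi\ZZ)^k$ is a principal bundle for the $r$-torus which rotates $z_{2j-1}$ and $z_{2j}$ in opposite directions. On $Z$ we have
\[|z|^2=\sum_jm_jx_j,\qquad2\lambda=\sum_jx_j\,d\psi_j .\]

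Let $y:\RR/2\pi\ZZ\to(0,1]$ be smooth. Define $\eps>0$ and a diffeomorphism $h$ of $\RR/2\pi\ZZ$ by
\begin{equation}\label{eps}
\eps\int_0^{2\pi}\frac{ds}{y(s)}=2\pi,\qquad h(\theta):=\eps\int_0^\theta\frac{ds}{y(s)} .
\end{equation}

\begin{Def} Let $C_y\subset Z$ be the cone given by
\[x_j=\rho\,y(\theta_j),\qquad\psi_j=h(\theta_j)\qquad(\rho>0,\ \theta\in B),\]
and put $\Lambda_y:=C_y\cap S^{2n+1}$.
\end{Def}

\begin{Lemma}\label{iso} There is $\phi\in\G$ with $\phi(\Lambda)=\Lambda_y$.
\end{Lemma}
\begin{proof} Since $\psi$ determines $\theta$ smoothly, $\Lambda_y$ is an embedded submanifold of dimension $r+k-1=n$. It is Legendrian because $\sum x_j\,d\psi_j=\rho\eps\sum d\theta_j=0$. For $y=1$ it equals $\Lambda$.

If $\delta=0$, then $-1$ preserves $x$ and $\psi$, so $-\Lambda_y=\Lambda_y$. If $\delta=1$, then $-1$ adds $\pi$ to $\psi_k$ and preserves the other $\psi_j$. The latter determine $\psi_k$ on $\Lambda_y$, so $-\Lambda_y$ is disjoint from $\Lambda_y$. In both cases the functions $1-s+sy$, $s\in[0,1]$, give an isotopy of embedded Legendrians in $\RP^{2n+1}$. Extend it to a contact isotopy \cite[Theorem 2.6.2]{Ge} and lift to the sphere.
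\end{proof}

\subsection{The volume of $\Lambda_y$}
Put $c:=2^{1-\delta}(2\pi)^r$ and
\[W(y_1,\ldots,y_k):=y_k^{-\delta/2}\Big(\sum_jm_jy_j\Big)^{-N/2}.\]
Write $y_j=y(\theta_j)$ and $y_j'=y'(\theta_j)$. Let $d\theta$ be the measure $\prod_{a\ne j}d\theta_a$ on $B$, which is independent of $j$.

\begin{Lemma}\label{volume} We have
\begin{align}
\vol(\Lambda_y)&=c\int_BW(y_1,\ldots,y_k)\,\Big|\sum_{j=1}^ky_j\prod_{a\ne j}\Big(y_a'+\frac{2i\eps}{m_a}\Big)\Big|\,d\theta,\label{v1}\\
2^{-\delta}\vol(S^n)&=c\sum_{j=1}^k\int_{(0,1)^{k-1}}W|_{y_j=1}\prod_{a\ne j}dy_a .\label{v2}
\end{align}
\end{Lemma}
\begin{proof} The volume density of a Lagrangian in $\CC^N$ is $|dz_1\wedge\cdots\wedge dz_N|$. On $Z$,
\[dz_{2j-1}\wedge dz_{2j}=e^{i\psi_j}\frac{dz_{2j-1}}{z_{2j-1}}\wedge(dx_j+ix_j\,d\psi_j)\qquad(j\leqslant r),\]
and $dz_N=\frac12e^{i\psi_k}x_k^{-1/2}(dx_k+2ix_k\,d\psi_k)$ if $\delta=1$. Let $C\subset Z$ be a Lagrangian cone invariant under the $r$-torus, with quotient $\bar C$. The volume of its link is $N$ times its volume inside the unit ball. Integration along the torus fibres gives
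\begin{equation}\label{cone}
\vol(C\cap S^{2n+1})=\frac{cN}2\int_{\bar C\cap\{\sum m_jx_j\leqslant1\}}x_k^{-\delta/2}\,\Big|\bigwedge_{j=1}^k\Big(dx_j+\frac{2i}{m_j}x_j\,d\psi_j\Big)\Big| .
\end{equation}

On $\bar C_y$, the $j$-th factor is $y_j\,d\rho+\rho(y_j'+2i\eps/m_j)\,d\theta_j$. Because $\sum d\theta_j=0$, the form $d\theta_1\wedge\cdots\wedge d\theta_k$ vanishes, and the form obtained from it by replacing $d\theta_j$ with $d\rho$ is the same for all $j$. The integral in $\rho$ is
\[\int_0^{1/\sum m_jy_j}\rho^{\,k-1-\delta/2}\,d\rho=\frac2N\Big(\sum_jm_jy_j\Big)^{-N/2}.\]
This proves \eqref{v1}.

Next apply \eqref{cone} to $C=\{\psi=0\}$. Up to a null set, this is $P$ if $\delta=0$ and half of $P$ if $\delta=1$. So the left side is $2^{-\delta}\vol(S^n)$. Divide $\bar C=\RR^k_{>0}$ into $k$ regions according to which $x_j$ is largest. On the $j$-th region substitute $x_a=\rho y_a$ with $y_j=1$. The same integral in $\rho$ gives \eqref{v2}.
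\end{proof}

\subsection{Proof of Proposition \ref{upper}}
Let $I:=(0,2\pi/k)$. Choose a smooth function $\chi:I\to[0,1]$ with compact support which is first nondecreasing, then equal to $1$ on an interval, and then nonincreasing. Extend it by zero to the circle, and put $y:=1-(1-\tau)\chi$ with $0<\tau<1$. By \eqref{eps}, $\eps\to0$ as $\tau\to0$. Formula \eqref{v1} gives
\begin{equation}\label{tri}
\vol(\Lambda_y)\leqslant c\sum_{j=1}^k\int_By_jW\prod_{a\ne j}\big(|y_a'|+2\eps\big)\,d\theta .
\end{equation}

Expand the products, and consider first the terms which contain $\eps$. No point of $B$ has all its coordinates in $I$, since their sum would lie in $(0,2\pi)$. So some $y_a$ equals $1$ at every point, and $\sum m_ay_a\geqslant1$. As $y\leqslant1$, it follows that $y_jW\leqslant\prod_{a\ne j}y_a^{-1/2}$. The monotonicity of $\chi$, the Cauchy--Schwarz inequality and \eqref{eps} give
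\[\int_0^{2\pi}y^{-1/2}|y'|\,ds\leqslant4,\qquad\int_0^{2\pi}2\eps\,y^{-1/2}\,ds\leqslant4\pi\sqrt\eps .\]
Hence these terms contribute at most $ck\big((4+4\pi\sqrt\eps)^{k-1}-4^{k-1}\big)$ to \eqref{tri}.

The remaining term in the $j$-th summand is $\int_By_jW\prod_{a\ne j}|y_a'|\,d\theta$. Its integrand vanishes unless $\theta_a\in I$ for all $a\ne j$. In that case $\theta_j\notin I$, so $y_j=1$. Now change variables from $\theta_a$ to $y_a$ for $a\ne j$. Almost every value in $(0,1)$ is taken by $y$ at most twice, so the term is at most
\[2^{k-1}\int_{(0,1)^{k-1}}W|_{y_j=1}\prod_{a\ne j}dy_a .\]
Summing over $j$ and using \eqref{v2}, we get
\[\vol(\Lambda_y)\leqslant2^{k-1-\delta}\vol(S^n)+O(\sqrt\eps).\]
Since $k-\delta=r$, Lemma \ref{iso} finishes the proof.\qed

\section{The least volume}\label{s4}
\subsection{The value of the infimum}
We use the Poincar\'e formula \cite{Ho} as in \cite{Oh}. Let $\jmath:L\to\CP^n$ be a Lagrangian immersion of a closed manifold and $dg$ the Haar probability measure on $U(N)$. Then $g\circ\jmath$ is transverse to $\RP^n$ for almost every $g$, and
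\begin{equation}\label{crofton}
\int_{U(N)}\#(g\circ\jmath)^{-1}(\RP^n)\,dg=\frac{2N\vol(\jmath)}{\vol(S^n)} .
\end{equation}
(The left side is proportional to $\vol(\jmath)$ because $U(N)$ is transitive on Lagrangian tangent planes. The constant is found by taking $L=\RP^n$, where the integrand is $N$ almost everywhere.)

Take $\jmath=\pr\circ\phi|_\Lambda$ with $\phi\in\G$. Legendrians are horizontal for $\pr$, so $\vol(\jmath)=\vol\phi(\Lambda)$. Proposition \ref{count}, applied to $g\phi$, bounds the integrand below by $2^rN$ almost everywhere. Hence $\vol\phi(\Lambda)\geqslant2^{r-1}\vol(S^n)$. Together with Proposition \ref{upper}, this proves the formula in Theorem \ref{main}.

By Proposition \ref{upper}, we can also make the right side of \eqref{crofton} less than $2^rN+1$. Then some transverse $g\circ\jmath$ has exactly $2^rN$ intersection points. This proves Corollary \ref{sharp}.

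\subsection{The infimum is not attained}
Let $n\geqslant2$, and suppose $\phi$ attains the infimum. Then the integrand in \eqref{crofton} equals $2^rN$ almost everywhere.

A compact totally geodesic Lagrangian immersion into $\CP^n$ covers a copy of $\RP^n$. A torus of dimension $n\geqslant2$ cannot do so. Thus the second fundamental form $\mathrm{II}$ of $\jmath$ is nonzero at some $x\in\Lambda$. The cubic form $\langle\mathrm{II}(\cdot,\cdot),i\,\cdot\rangle$ is symmetric, so $\langle\mathrm{II}(v,v),iv\rangle\ne0$ for some $v\in d\jmath(T_x\Lambda)$. After composing $\phi$ with a unitary map, we may assume that $\RP^n$ passes through $\jmath(x)$ and that its tangent space there meets $d\jmath(T_x\Lambda)$ exactly in $\RR v$.

Choose Darboux coordinates centred at $\jmath(x)$ in which $\RP^n$ is the zero section and the branch of $\jmath$ through $x$ is the graph of $df$. The Hessian of $f$ at $0$ has kernel $\RR v$. Since $\RP^n$ is totally geodesic, $\partial_v^3f(0)$ is a nonzero multiple of $\langle\mathrm{II}(v,v),iv\rangle$. So $0$ is a birth-death critical point of $f$. Fix a closed ball $U$ about $0$ containing no other critical point.

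For $g$ near $1$, the corresponding branch of $g\circ\jmath$ is the graph of $df_g$ over $U$, where $f_g$ depends smoothly on $g$ and $f_1=f$. Since $U(N)$ is transitive on $\CP^n$, the map $g\mapsto df_g(0)$ is a submersion at $1$, and so $f_g$ unfolds the birth-death point. Arbitrarily near $1$ there are therefore an element $g'$ for which $f_{g'}$ has no critical point in $U$, and an open set of $g$ for which $f_g$ has two. In this open set choose $g$ such that $g\circ\jmath$ is transverse to $\RP^n$ with exactly $2^rN$ intersection points.

Let $\zeta$ be a fixed cutoff function, supported in the interior of $U$ and equal to $1$ near $0$. If $g$ and $g'$ are close enough to $1$, then $f_g+\zeta(f_{g'}-f_g)$ has no critical point in $U$. The $1$-jets of $f_g+s\zeta(f_{g'}-f_g)$, $s\in[0,1]$, give a $C^1$-small Legendrian isotopy of the image of $g\phi(\Lambda)$ in $\RP^{2n+1}$. It is induced by an element of $\G$, as in Lemma \ref{iso}. It removes the intersection points on this branch and leaves the others unchanged. This contradicts Proposition \ref{count}, and the proof of Theorem \ref{main} is complete.\qed

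\appendix
\section{Generating functions}\label{app}
We give the form of Chaperon's construction \cite{Ch} which is used in Section \ref{s2}.

Call a symplectomorphism $\sigma$ of $\CC^N\setminus0$ \textit{homogeneous} if $\sigma(\rho z)=\rho\sigma(z)$ for all real $\rho\ne0$. Such a map preserves $\lambda$. We extend it by $\sigma(0)=0$, and call it \textit{small} if $\sigma-\mathrm{id}$ has Lipschitz constant less than $1$.

Let $\sigma$ be small and write $\sigma(q,p)=(\tilde q,\tilde p)$. Then $(q,p)\mapsto(\tilde q,p)$ is a homeomorphism of $\RR^{2N}$ and a diffeomorphism away from $0$. The $1$-form $(\tilde q-q)\cdot dp+(p-\tilde p)\cdot d\tilde q$ is closed and homogeneous of degree two. By Euler's identity it is the differential of
\begin{equation}\label{f}
f(\tilde q,p):=\tfrac12\big((\tilde q-q)\cdot p+(p-\tilde p)\cdot\tilde q\big).
\end{equation}
This function is even, homogeneous of degree two and smooth away from $0$. In particular it is $C^1$, jointly with any smooth parameters. If $\sigma$ depends on a parameter $s$, differentiate \eqref{f} in $s$ at a fixed $z=(q,p)$ and use $\partial_{\tilde q}f=p-\tilde p$. The result is
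\begin{equation}\label{HJ}
(\partial_sf)(\tilde q,p)=\tfrac12(\tilde p\cdot\partial_s\tilde q-\tilde q\cdot\partial_s\tilde p)=-\lambda\big((\partial_s\sigma)(z)\big).
\end{equation}

Now let $\Psi=\sigma_M\circ\cdots\circ\sigma_1$, where each $\sigma_j$ is small with function $f_j$. The \textit{action function} of this factorization has variables $q_1,\ldots,q_M,p_1,\ldots,p_{M-1}\in\RR^N$ and is defined by
\begin{equation}\label{action}
F:=\sum_{j=1}^{M-1}p_j\cdot(q_{j+1}-q_j)-\sum_{j=1}^Mf_j(q_j,p_{j-1}),\qquad p_0:=0 .
\end{equation}

\begin{Lemma}\label{gf} Let $\Sigma$ be the set of nonzero points at which $\partial_{q_j}F=\partial_{p_j}F=0$ for all $j<M$. Then $F$ is smooth near $\Sigma$, these equations cut out $\Sigma$ transversally, and there is a homogeneous diffeomorphism $\Sigma\cong\RR^N\setminus0$. At the point corresponding to $x\in\RR^N\setminus0$,
\[\partial_{q_M}F=\operatorname{Im}\Psi(x),\qquad\partial_sF=\lambda\big((\partial_s\Psi)(x)\big),\]
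where $s$ is any smooth parameter of the factorization.
\end{Lemma}
\begin{proof} Put
\[z_j^-:=(q_j-\partial_pf_j,\ p_{j-1}),\qquad z_j^+:=(q_j,\ p_{j-1}-\partial_{\tilde q}f_j),\]
with the derivatives evaluated at $(q_j,p_{j-1})$. Then $z_j^+=\sigma_j(z_j^-)$. The tuple $(z_1^-,\ldots,z_M^-)\in\RR^N\times(\CC^N)^{M-1}$ is a global coordinate, which is smooth where all its entries are nonzero. Differentiating \eqref{action} gives
\[z_{j+1}^--z_j^+=(\partial_{p_j}F,-\partial_{q_j}F)\quad(j<M),\qquad\partial_{q_M}F=\operatorname{Im}z_M^+ .\]
So $\Sigma$ is the graph $z_{j+1}^-=\sigma_j(z_j^-)$ over $x=z_1^-\ne0$. On it all $z_j^-$ are nonzero and $z_M^+=\Psi(x)$. Finally, \eqref{HJ} gives $\partial_sF=\sum_j\lambda\big((\partial_s\sigma_j)(z_j^-)\big)$. This equals $\lambda\big((\partial_s\Psi)(x)\big)$ by the chain rule, since each $\sigma_j$ preserves $\lambda$.
\end{proof}

\end{document}
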